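\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage[skip=8pt plus1pt, indent=0pt]{parskip}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\mathrm{id}}
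\newcommand{\dist}{\operatorname{dist}}

\title{Regularity of analytic Lie groups and functors from free modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies Milnor's regularity problem for real and complex analytic Lie groups. Following Schwarz's description of differential bundles, we regard a commutative Lie group as a functor on free modules and ask whether the Cartesian condition in that description is automatic.

The main result is a classification. Given a Fr\'echet space $F$, all analytic Lie groups modelled on closed subspaces of $F$ are regular if and only if $F$ is isomorphic to a Banach space or to the product of a Banach space with the space of all sequences. Every other Fr\'echet space has a closed nuclear subspace carrying an entire commutative group law with no exponential function.

These group laws are built from flags of algebraic varieties that absorb differences but miss a given tangent vector. For the converse we prove that every analytic Lie group modelled on a surjective limit of Banach spaces is regular.

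A variant of the construction gives a commutative analytic Lie group without exponential function on a nuclear Silva space.
\end{abstract}

\tableofcontents

\section{Introduction}

Lie theory works because infinitesimal symmetries can be integrated. In finite dimensions, and in Banach spaces, this is a consequence of the existence theorem for ordinary differential equations. Beyond Banach spaces there is no such theorem. In 1984 John Milnor \cite{Milnor} therefore singled out the \textbf{regular} Lie groups, in which every smooth curve in the Lie algebra can be integrated, with smooth dependence on the curve. He raised the problem of whether every Lie group with a complete model space is regular, or at least has an exponential function. A companion question is whether a simply connected Lie group is determined by its Lie algebra. These problems are surveyed in \cite{Glockner,Neeb}, and the January 2026 version of the monograph \cite{GN} still lists the first as open. In July 2026 Han and Saluta \cite{HS} gave counterexamples. One is a non-regular analytic group on the non-metrizable space $\C^{(\N)}$, which does have an exponential function. The other is a group with a complete model space and no exponential function.

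Here we consider \textbf{analytic} Lie groups, above all those modelled on Fr\'echet spaces, and ask which model spaces force regularity. To our knowledge, the literature contains no analytic Lie group without exponential function whose model space is Fr\'echet, and no commutative one whose model space is complete.

Two things make such examples hard to find. Analyticity rules out cut-off functions. Commutativity rules out unit groups of algebras: a commutative continuous inverse algebra is locally multiplicatively convex \cite{Turpin}, so its unit group is regular when the algebra is complete \cite{GN12}.

We phrase the commutative case using an idea from tangent categories. Schwarz \cite{Schwarz}, extending work of Bauer, Burke and Ching \cite{BBC}, describes an abstract vector bundle by two pieces of data. One is a functor on the category $\mathbb N^\bullet$ of free $\N$-modules, which records how matrices of natural numbers act. The other is a distributor, which compares this action with the tangent bundle and is required to be Cartesian. A commutative Lie group supplies the functor, and a logarithm supplies the distributor. Milnor's problem for commutative groups then asks, in essence, whether the Cartesian condition comes for free. The functor only requires each matrix to act analytically, with no uniformity in the matrix. We will build groups in which a sum of $2^k$ terms costs about $k$ seminorms, and in which no bounded cost suffices to reach a certain tangent vector.

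Proposition \ref{prop:flag} carries this out in finite dimensions. It produces arbitrarily long flags of affine spaces inside a vector group, each containing the differences of the previous one, and all missing a vector tangent to the first. Theorem \ref{thm:example} assembles these flags into commutative analytic Lie groups without exponential function, on nuclear Fr\'echet spaces and on nuclear Silva spaces.

In the other direction, Theorem \ref{thm:quojection} shows that an analytic Lie group, commutative or not, is regular if its model space is a surjective limit of Banach spaces. Examples of such spaces are $\K^\N$, where $\K$ is $\R$ or $\C$, and all countable products of Banach spaces.

The two results meet in Theorem \ref{thm:main}: all analytic Lie groups modelled on closed subspaces of a Fr\'echet space $F$ are regular exactly when $F\cong B$ or $F\cong B\times\K^\N$ for a Banach space $B$. The same condition decides the existence of exponential functions and the companion question. Thus we determine the largest class of Fr\'echet spaces, closed under passing to closed subspaces, on which these questions have a positive answer for analytic groups. We do not decide them for every individual model space; see Section \ref{sec:conclusion}.

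\section{Lie groups, exponential functions and functors from free modules}

This section fixes the setting and translates the problem into the language of \cite{Schwarz}.

\begin{notation}
The field $\K$ is $\R$ or $\C$, and locally convex spaces are Hausdorff. We give $\C^N$ the maximum norm, and a bar denotes closure in the usual topology. A polynomial map is \textbf{real} if its coefficients are real. Polydiscs are closed and centred at $0$.
\end{notation}

\subsection{Analytic Lie groups}

We use the differential calculus of \cite{Milnor,GN}, and refer to \cite{GN} for the standard facts recalled here.

\begin{definition}
A map between open subsets of complete complex locally convex spaces is \textbf{complex analytic} if it is continuous and holomorphic along every complex affine line. A map between open subsets of complete real locally convex spaces is \textbf{real analytic} if it extends to a complex analytic map on an open subset of the complexification. A \textbf{$\K$-analytic Lie group} is a $\K$-analytic manifold with a group structure whose operations are $\K$-analytic.
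\end{definition}

Analytic maps are smooth and have analytic tangent maps. They satisfy the identity theorem: an analytic function on a connected manifold that vanishes on a non-empty open set vanishes everywhere.

Let $G$ be a Lie group with identity $e$ and Lie algebra $\g=T_eG$. The left logarithmic derivative of a $C^1$ path is $\delta\gamma=\gamma^{-1}\dot\gamma$. It satisfies
\begin{equation}\label{eq:product}
\delta(\gamma\eta)=\Ad(\eta)^{-1}\delta\gamma+\delta\eta,\qquad \delta(\gamma^{-1})=-\Ad(\gamma)\delta\gamma .
\end{equation}

\begin{definition}
The group $G$ \textbf{has an exponential function} if for every $v\in\g$ there is a smooth homomorphism $\gamma:\R\to G$ with $\dot\gamma(0)=v$. It is \textbf{semiregular} if for every smooth $\xi:[0,1]\to\g$ there is a smooth $\gamma:[0,1]\to G$ with $\gamma(0)=e$ and $\delta\gamma=\xi$. It is \textbf{regular} if, moreover, $\xi\mapsto\gamma(1)$ is a smooth map $C^\infty([0,1],\g)\to G$.
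\end{definition}

Regular groups have exponential functions. We will use two published theorems about regularity.

\begin{theorem}[\cite{Hanusch}]\label{thm:hanusch}
A semiregular Lie group whose Lie algebra is a Fr\'echet space is regular.
\end{theorem}

\begin{theorem}[{\cite[Section 8]{Milnor}}]\label{thm:lie2}
If $G$ is connected and simply connected and $H$ is regular, then every continuous homomorphism from the Lie algebra of $G$ to that of $H$ is the derivative of a unique smooth homomorphism $G\to H$.
\end{theorem}

From now on, ``simply connected'' includes ``connected''.

\begin{definition}
A \textbf{quojection} is the projective limit of a sequence of Banach spaces with surjective linking maps. A \textbf{Silva space} is the locally convex inductive limit of an increasing sequence of Banach spaces $S_p$ with compact inclusions.
\end{definition}

Countable products of Banach spaces are quojections, as are $C^k(\R)$ for finite $k$ and $L^2_{\mathrm{loc}}(\R)$. A Silva space $S$ is complete, and a map out of $S$ is continuous if its restrictions to the $S_p$ are. The product $S\times S$ is the Silva space with steps $S_p\times S_p$.

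\subsection{Commutative Lie groups as functors}

Let $\N^\bullet$ be the category whose objects are the free modules $\N^k$ and whose morphisms are matrices over $\N$. Define $\Z^\bullet$ in the same way. A commutative analytic Lie group $G$ determines a product preserving functor from $\Z^\bullet$ to analytic manifolds, sending $\Z^k$ to $G^k$. Every integer matrix is obtained from projections, zero maps and the row $(1,-1)$ by composition and pairing. So the whole functor is analytic as soon as the difference map
\[
\ominus:G\times G\to G,\qquad x\ominus y=xy^{-1}
\]
is analytic. We regard it as a functor on $\N^\bullet$ by restriction.

\begin{definition}
A \textbf{logarithm} on a commutative analytic Lie group $G$ is an analytic homomorphism $L:G\to(\g,+)$ with $T_eL=\id$. Its \textbf{distributor} is
\[
\alpha:G\times G\to TG,\qquad \alpha(g,h)=g\cdot L(h).
\]
We call $L$ \textbf{Cartesian} if the following square, which belongs to the morphism $\N^1\to\N^0$, is a pullback of analytic manifolds:
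\[
\begin{tikzcd}
G\times G \arrow[r,"\alpha"] \arrow[d] & TG \arrow[d]\\
* \arrow[r] & T(*).
\end{tikzcd}
\]
\end{definition}

The map $\alpha$ is the distributor of \cite[Section 5]{Schwarz} for the lift $h\mapsto L(h)\in T_eG$. The pullback condition is the one required of differential functors in \cite[Section 4]{Schwarz}, at this one morphism.

\begin{proposition}\label{prop:cartesian}
Let $L$ be a logarithm on $G$.
\begin{enumerate}[label=(\alph*)]
\item $L$ is Cartesian if and only if it is an isomorphism of analytic Lie groups.
\item If $v\in\g$ does not lie in $L(G)$, then no smooth homomorphism $\R\to G$ has derivative $v$ at $0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Both lower corners are points, so the square is a pullback exactly when $\alpha$ is invertible. In the left trivialization $TG\cong G\times\g$ we have $\alpha=\id\times L$.

(b) If $\gamma$ were such a homomorphism, then $L\circ\gamma$ would be a smooth homomorphism $\R\to\g$ with derivative $v$. Hence $L(\gamma(1))=v$.
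\end{proof}

Our task is therefore to build an analytic functor with a logarithm that is not surjective.

\section{Constructing flags}

In finite dimensions a logarithm is always surjective. We show in this section that it can nevertheless take arbitrarily many steps of a flag to reach a given vector. All the work concerns the action of integer matrices on subsets of $\C^N$.

\subsection{Graphs that avoid a vector}

For $Y\subset\C^N$ let
\[
\Sigma_kY=\{y_1+\dots+y_k-y_{k+1}-\dots-y_{2k}: y_i\in Y\}
\]
be the image of $Y^{2k}$ under the row $(1,\dots,1,-1,\dots,-1)$. By continuity of addition,
\begin{equation}\label{eq:sigma}
\Sigma_k\bigl(\overline{\Sigma_1Y}\bigr)\subset\overline{\Sigma_{2k}Y}.
\end{equation}

The next lemma says that if an ideal cannot detect a signed collection of points, then the points cancel in pairs or approach the zero set of the ideal. The points may escape to infinity, which makes the proof somewhat technical. We give it in Appendix \ref{app}.

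\begin{lemma}\label{lem:cancel}
Let $I\subset\C[z_1,\dots,z_N]$ be an ideal with non-empty zero set $X$. Let $\epsilon_1,\dots,\epsilon_m\in\{1,-1\}$, and let $a_1(n),\dots,a_m(n)$ be sequences in $\C^N$ such that
\[
\sum_{i=1}^m\epsilon_if(a_i(n))\longrightarrow0\qquad\text{for every }f\in I .
\]
Then, after passing to a subsequence, there are a subset $J\subset\{1,\dots,m\}$ and points $x_i(n)\in X$, for $i\in J$, such that
\[
\sum_{i=1}^m\epsilon_ia_i(n)-\sum_{i\in J}\epsilon_ix_i(n)\longrightarrow0 .
\]
\end{lemma}

This allows us to enlarge a singular variety to a graph without making its bounded sums much larger.

\begin{proposition}\label{prop:graph}
Let $X\subset\C^N$ be an algebraic set that contains $0$ and is invariant under complex conjugation. Let $k\geq1$ and $v\notin\overline{\Sigma_kX}$. Then there is a real polynomial map $g:\C^N\to\C^{N'}$ with $g|_X=0$ and $dg(0)=0$ whose graph $\Gamma$ satisfies
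\[
(v,0)\notin\overline{\Sigma_k\Gamma}.
\]
\end{proposition}

\begin{proof}
Let $I$ be the square of the ideal of $X$. Its zero set is $X$, and its elements vanish to second order at $0$. Since $X$ is invariant under conjugation, $I$ is the linear span of a sequence $f_1,f_2,\dots$ of real polynomials. We claim that $g=(f_1,\dots,f_n)$ works for some $n$.

Suppose not. Put $\epsilon_i=1$ for $i\leq k$ and $\epsilon_i=-1$ for $k<i\leq2k$. For every $n$ there are points $a_1(n),\dots,a_{2k}(n)$ with
\[
\Bigl\|\sum_i\epsilon_ia_i(n)-v\Bigr\|<\frac1n,\qquad
\Bigl|\sum_i\epsilon_if_j(a_i(n))\Bigr|<\frac1n\quad(j\leq n).
\]
By Lemma \ref{lem:cancel}, $v$ is a limit of sums $\sum_{i\in J}\epsilon_ix_i(n)$ with $x_i(n)\in X$. These sums lie in $\Sigma_kX$ because $0\in X$. This is a contradiction.
\end{proof}

\begin{example}
For $X=\{0\}\subset\C$ and $v=1$, the graph is the moment curve $(z,z^2,\dots,z^n)$. The proposition says that, for $n$ large, the power sums $\sum_i\epsilon_ia_i^j$ of $2k$ signed points cannot approximate $(1,0,\dots,0)$. This reflects the fact that $e^{-t}$ is not a limit of rational functions $\prod_i(1-ta_i)^{\epsilon_i}$ of bounded degree.
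\end{example}

\subsection{Flags in a vector group}

\begin{definition}\label{def:flag}
Let $V=\C^{n_1}\times\dots\times\C^{n_{d+1}}$ with $n_1=1$. The coordinates of the $k$-th factor are said to have \textbf{level} $k$. Let $V_i$ be the subspace on which the coordinates of level greater than $i$ vanish, so that $V_0=0$. Let $v=(1,0,\dots,0)\in V_1$.

A \textbf{flag of depth $d$} is such a space $V$ together with a real polynomial map $L:V\to V$ satisfying the following conditions.
\begin{enumerate}
\item $L(0)=0$ and $dL(0)=\id$.
\item The coordinates of level $k$ of $L(x)-x$ depend only on the coordinates of $x$ of level less than $k$.
\item The sets $W_i=L(V_i)$ satisfy $W_i-W_i\subset W_{i+1}$ and $W_i\subset V_{i+1}$ for $0\leq i<d$.
\end{enumerate}
\end{definition}

By condition 2, $L$ has a real polynomial inverse, which satisfies conditions 1 and 2 as well. We transport the additive group of $V$ along $L$, obtaining the difference map
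\[
x\ominus y=L^{-1}(L(x)-L(y)).
\]
Then $L$ is a logarithm for this group. The coordinates of level $k$ of $(x\ominus y)-x+y$ depend only on the coordinates of $x$ and $y$ of level less than $k$. Condition 3 becomes
\begin{equation}\label{eq:flag}
V_i\ominus V_i\subset V_{i+1},\qquad L(V_i)\subset V_{i+1}\qquad(0\leq i<d).
\end{equation}

\begin{proposition}\label{prop:flag}
For every $d$ there is a flag of depth $d$ such that $w=L^{-1}(v)$ does not lie in $V_d$.
\end{proposition}

\begin{proof}
Fix $d$. For $j=0,\dots,d$ we construct a flag of depth $j$ with
\begin{equation}\label{eq:induction}
v\notin\overline{\Sigma_{2^{d-j}}W_j}.
\end{equation}
For $j=d$ this gives $v\notin W_d$, since $0\in W_d$, and that is the assertion. For $j=0$ take $V=\C$ and $L=\id$, so that $W_0=\{0\}$.

Suppose $(V,L)$ has depth $j<d$ and satisfies \eqref{eq:induction}. The set $W_j-W_j$ is the image of a real polynomial map on $V_j\times V_j$. The closure of the image of a complex polynomial map is algebraic, by Chevalley's theorem and \cite[Theorem 2.33]{Mumford}. Hence $X=\overline{W_j-W_j}$ is algebraic. It is invariant under conjugation and contains $W_j$. Put $k=2^{d-j-1}$. By \eqref{eq:sigma} and \eqref{eq:induction} we have $v\notin\overline{\Sigma_kX}$.

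Let $g:V\to\C^{N'}$ and $\Gamma$ be given by Proposition \ref{prop:graph}. Define
\[
V'=V\times\C^{N'},\qquad L'(a,b)=\bigl(L(a),\,b+g(L(a))\bigr),
\]
where the new coordinates have level $j+2$. Conditions 1 and 2 hold because $g(0)=0$ and $dg(0)=0$. Since $g$ vanishes on $X$, we have $W_i'=W_i\times0$ for $i\leq j$, so condition 3 is preserved for $i<j$. Moreover $V'_{j+1}=V\times0$ and $W'_{j+1}=\Gamma$. Therefore
\[
W_j'-W_j'\subset X\times0\subset W'_{j+1},\qquad W_j'\subset V'_{j+1},
\]
which is condition 3 for $i=j$. Finally $(v,0)\notin\overline{\Sigma_k\Gamma}$, which is \eqref{eq:induction} for $j+1$.
\end{proof}

\subsection{Thickening a flag}

We now replace the subspaces $V_i$ by thin polydiscs, which will become unit balls of norms. The function $\Phi$ below provides the freedom needed in Section \ref{sec:classification}.

\begin{lemma}\label{lem:polydisc}
Let $(V,L)$ be a flag of depth $d\geq2$ as in Proposition \ref{prop:flag}. Let $\Phi:[1,\infty)\to[1,\infty)$ be any function with $\Phi(t)\geq4t$. Then there are polydiscs $B_1\subset\dots\subset B_d$ in $V$, where $B_i$ has radius $\rho_i(\nu)>0$ in the coordinate $\nu$, such that
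\begin{enumerate}[label=(\alph*)]
\item $v\in B_1$ and $w\notin B_d$;
\item $B_i\ominus B_i\subset B_{i+1}$ and $L(B_i)\subset B_{i+1}$ for $1\leq i<d$;
\item $\rho_d(\nu)/\rho_i(\nu)\geq\Phi\bigl(\rho_d(\nu)/\rho_{i+1}(\nu)\bigr)$ for all $\nu$ and $1\leq i<d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $t_0=1$ and $t_{j+1}=\Phi(t_j)$. We choose $c_1,\dots,c_d>0$ successively, starting with $c_1=t_d$. Given $c_1,\dots,c_{k-1}$, let $M_k$ be a bound for the coordinates of level $k$ of $(x\ominus y)-x+y$ and of $L(x)-x$, valid whenever the coordinates of $x$ and $y$ of each level $j<k$ are bounded by $c_j$. We may take $M_1=0$. Choose $c_k>2t_dM_k$.

Let $B_i$ have radius $c_k/t_{d-i}$ in the coordinates of level $k\leq i$, and radius $\delta_i$ in the others. The numbers $\delta_d,\delta_{d-1},\dots,\delta_1>0$ will be chosen in this order. The set $K_i=B_i\cap V_i$ is compact and does not depend on $\delta_i$. We have $v\in K_1$. Since $w\notin V_d$, we can choose $\delta_d$ so that $w\notin B_d$. This gives (a).

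Suppose $\delta_{i+1}$ has been chosen, and let $x,y\in K_i$. By \eqref{eq:flag}, the coordinates of $x\ominus y$ and $L(x)$ of level greater than $i+1$ vanish. Those of level $k\leq i+1$ are bounded by
\[
\frac{2c_k}{t_{d-i}}+M_k\leq\frac{c_k}{2t_{d-i-1}}+M_k<\frac{c_k}{t_{d-i-1}}.
\]
So $K_i\ominus K_i$ and $L(K_i)$ lie in the interior of $B_{i+1}$. By continuity and compactness, (b) holds for all sufficiently small $\delta_i$.

For a coordinate of level at most $i$, condition (c) reads $t_{d-i}\geq\Phi(t_{d-i-1})$, which is true. For the other coordinates it holds once $\delta_i$ is small enough. Finally, (c) implies $B_i\subset B_{i+1}$.
\end{proof}

\section{Inducing a Lie group from a sequence of flags}

We now combine flags of all depths into one group. Reading the polydiscs from the outside in gives a Fr\'echet space. Reading them from the inside out gives a Silva space.

For each $d\geq2$ fix a flag $(V^{(d)},L_d)$ as in Proposition \ref{prop:flag}, with its vectors $v_d$ and $w_d$. Let $\Lambda_d$ be its set of coordinates and put $\theta_d=2^d|\Lambda_d|$. Choose any functions $\Phi_d$ with $\Phi_d(t)\geq\theta_dt$, and apply Lemma \ref{lem:polydisc} to obtain polydiscs $B_i^{(d)}$. Extend their definition to all $i\in\Z$ by
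\[
B_i^{(d)}=\theta_d^{\,i-1}B_1^{(d)}\quad(i<1),\qquad B_i^{(d)}=\theta_d^{\,i-d}B_d^{(d)}\quad(i>d).
\]
Let $|\cdot|_{d,i}$ be the norm with unit ball $B_i^{(d)}$. By Lemma \ref{lem:polydisc}(c),
\begin{equation}\label{eq:gain}
|x|_{d,i+1}\leq\theta_d^{-1}|x|_{d,i}\qquad(i\in\Z).
\end{equation}

\begin{definition}\label{def:spaces}
Inside $\prod_{d\geq2}V^{(d)}$ define
\begin{align*}
E_\C&=\bigl\{x:\ \|x\|_p:=\sup\nolimits_d|x_d|_{d,d-p}<\infty\text{ for all }p\geq0\bigr\},\\
S_\C&=\bigcup_{p\geq1}S_p,\qquad S_p=\bigl\{x:\ \sup\nolimits_d|x_d|_{d,p}<\infty\bigr\}.
\end{align*}
The space $E_\C$ carries the norms $\|\cdot\|_p$, and $S_\C$ is the inductive limit of the Banach spaces $S_p$. Let $E_\R$ and $S_\R$ be the subspaces of vectors with real coordinates.
\end{definition}

All these norms are weighted supremum norms. By \eqref{eq:gain}, the ratios of consecutive weights have sum at most $\sum_d|\Lambda_d|/\theta_d<\infty$. So the inclusions between consecutive Banach spaces are nuclear operators. Hence $E_\K$ is a nuclear Fr\'echet space with a continuous norm, and $S_\K$ is a nuclear Silva space; see \cite{MV} for these notions.

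\begin{theorem}\label{thm:example}
Let $Y$ be $E_\K$ or $S_\K$. The formulas
\[
x\ominus y=(x_d\ominus y_d)_d,\qquad L(x)=(L_d(x_d))_d
\]
make the manifold $Y$ into a commutative $\K$-analytic Lie group $G$ with an injective logarithm $L:G\to Y$. The vector $v=(v_d)_d$ lies in $Y$ but not in $L(G)$. In particular $L$ is not Cartesian, and $G$ has no exponential function.
\end{theorem}

\begin{proof}
We first show that $\ominus$ and $L$ are complex analytic on $E_\C$. Fix $p\geq0$ and $R>0$, and let $\|x\|_{p+3},\|y\|_{p+3}\leq R$. Consider any $d$ with $d\geq p+3$ and $\theta_d\geq R$. By \eqref{eq:gain} we have $x_d,y_d\in B^{(d)}_{d-p-2}$, and $1\leq d-p-2<d$. By Lemma \ref{lem:polydisc}(b), both $x_d\ominus y_d$ and $L_d(x_d)$ lie in $B^{(d)}_{d-p-1}$. Using \eqref{eq:gain} again,
\[
|x_d\ominus y_d|_{d,d-p}\leq\theta_d^{-1},\qquad |L_d(x_d)|_{d,d-p}\leq\theta_d^{-1}.
\]
Thus $\ominus$ and $L$ take values in $E_\C$. With respect to $\|\cdot\|_p$, they are uniform limits on these sets of the continuous polynomial maps obtained by keeping finitely many $d$. As $p$ and $R$ are arbitrary, both maps are continuous and holomorphic along complex lines.

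For $S_\C$, let $x$ and $y$ have norm at most $R$ in $S_p$. If $d\geq p+2$ and $\theta_d\geq R$, then $x_d,y_d\in B^{(d)}_{p+1}$. As before,
\[
|x_d\ominus y_d|_{d,p+3}\leq\theta_d^{-1},\qquad |L_d(x_d)|_{d,p+3}\leq\theta_d^{-1}.
\]
So $\ominus:S_p\times S_p\to S_{p+3}$ and $L:S_p\to S_{p+3}$ are complex analytic. Continuity on a Silva space can be tested on the steps, and every complex line lies in a step. Hence both maps are complex analytic on $S_\C$.

Since all the polynomials are real, the maps restrict to real analytic maps on $E_\R$ and $S_\R$. In every case $Y$ contains $0$ and is closed under $\ominus$, so it is a subgroup of the product of the groups $V^{(d)}$. It is a commutative analytic Lie group because $\ominus$ is analytic. The map $L$ is an injective homomorphism with $dL(0)=\id$, since this holds in every factor.

The vector $v$ is real and $v_d\in B_1^{(d)}$. Hence $v\in S_1$. Also $|v_d|_{d,d-p}\leq1$ for $d>p$, so $v\in E_\R$. The only possible preimage of $v$ under $L$ is $w=(w_d)_d$. But $|w_d|_{d,d}>1$, and therefore $|w_d|_{d,i}>\theta_d$ for all $i<d$. It follows that $\|w\|_1=\infty$ and that $w$ lies in no $S_p$. Thus $v\notin L(G)$, and Proposition \ref{prop:cartesian} completes the proof.
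\end{proof}

\begin{corollary}\label{cor:noniso}
The groups $G$ and $(Y,+)$ are contractible commutative analytic Lie groups with the same underlying manifold and the same Lie algebra. They are not isomorphic, even as smooth real Lie groups.
\end{corollary}

\begin{proof}
Only the second group has an exponential function.
\end{proof}

\section{Integrating on quojections}

The preceding examples lose a few seminorms with each operation. On a quojection, analyticity prevents such losses from accumulating. We find invariant subspaces of the Lie algebra with Banach quotients, solve the differential equation modulo each of them, and show that the solutions stabilize.

Throughout this section, $G$ is a connected $\K$-analytic Lie group modelled on a quojection $E=\varprojlim_{n\geq1}E_n$. The projections $\pi_n:E\to E_n$ are surjective. We may assume that the seminorms $p_n=\|\pi_n(\cdot)\|$ increase with $n$.

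Choose an analytic chart $\phi:U'\to E$ with $\phi(e)=0$, and identify $\g$ with $E$ through $d\phi(e)$. Every neighbourhood of $e$ in a topological group contains a closed one. So, after discarding finitely many $E_n$ and rescaling the norms, we may assume that
\[
\Omega=\{p_1<1\}\subset\phi(U'),\qquad\text{and that }U=\phi^{-1}(\Omega)\text{ has closure contained in }U'.
\]
Put $f_n=\pi_n\circ\phi$, and write $X_u$ for the left invariant vector field of $u\in\g$. Define
\[
\n_n=\{u\in\g:\ (X_{\Ad(g)u}f_n)(x)=0\text{ for all }g\in G,\ x\in U\}.
\]
These are closed $\Ad$-invariant subspaces. They decrease with $n$, because $f_n$ factors through $f_{n+1}$.

The following lemma is the only place in this section where analyticity is used.

\begin{lemma}\label{lem:banach}
The quotient $\g/\n_n$ is a Banach space.
\end{lemma}

\begin{proof}
The map $(x,g,u)\mapsto(X_{\Ad(g)u}f_n)(x)$ is continuous and linear in $u$. Hence there are $m$ and $C$ such that its norm is at most $Cp_m(u)$ for all $u$ and all $(x,g)$ in a neighbourhood of $(e,e)$. For fixed $u\in\ker\pi_m$, it is therefore an analytic function on the connected manifold $U\times G$ that vanishes near $(e,e)$. By the identity theorem $u\in\n_n$. So $\g/\n_n$ is a quotient of $E/\ker\pi_m\cong E_m$ by a closed subspace.
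\end{proof}

\begin{lemma}\label{lem:unique}
Let $\gamma,\tilde\gamma:[0,1]\to G$ be piecewise $C^1$ paths starting at $e$ such that $\delta\tilde\gamma-\delta\gamma$ takes values in $\n_n$. If $\gamma(t)\in U$, then $\tilde\gamma(t)\in U$ and $f_n(\tilde\gamma(t))=f_n(\gamma(t))$.
\end{lemma}

\begin{proof}
The path $\eta(s)=\tilde\gamma(s)\gamma(s)^{-1}\gamma(t)$, for $0\leq s\leq t$, runs from $\gamma(t)$ to $\tilde\gamma(t)$. By \eqref{eq:product},
\[
\delta\eta(s)=\Ad\bigl(\gamma(t)^{-1}\gamma(s)\bigr)\bigl(\delta\tilde\gamma(s)-\delta\gamma(s)\bigr)\in\n_n .
\]
As long as $\eta$ stays in $U$, the derivative of $f_n\circ\eta$ is $(X_{\delta\eta}f_n)(\eta)=0$. So $f_n\circ\eta$ is constant, and hence so is $p_1\circ\phi\circ\eta$. At a first exit time from $U$ the path would lie in $\overline U\subset U'$, and by continuity $p_1\circ\phi$ would still be less than $1$ there. Thus there is no exit time.
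\end{proof}

Recall that a continuous linear surjection of Fr\'echet spaces has a continuous, not necessarily linear, section \cite[Chapter II, \S4]{Bourbaki}. In particular, continuous paths lift along it.

\begin{lemma}\label{lem:exist}
For every $n$ there is a zero neighbourhood $O_n\subset\g$ with the following property. For every continuous $\xi:[0,1]\to O_n$ there is a $C^1$ path $\gamma:[0,1]\to U$ with $\gamma(0)=e$ such that $\delta\gamma-\xi$ takes values in $\n_n$.

For an arbitrary continuous $\xi:[0,1]\to\g$, there is a piecewise $C^1$ path in $G$ with these two properties.
\end{lemma}

\begin{proof}
Let $\pi:\g\to\h=\g/\n_n$ be the quotient map. Let $\omega:\Omega\times E\to\h$ be the left Maurer--Cartan form in the chart, followed by $\pi$. Thus $\pi\,\delta(\phi^{-1}\circ x)=\omega(x,\dot x)$ for paths $x$ in $\Omega$, and $\omega(0,h)=\pi h$.

The map $\omega$ is continuous and linear in $h$. Its derivative in the first variable is continuous, and bilinear in $h$ and the direction. So there are $m$, $C$ and $0<\varepsilon<1$ such that, whenever $p_m(x),p_m(x')<\varepsilon$,
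\[
\|\omega(x,h)\|\leq Cp_m(h),\qquad\|\omega(x,h)-\omega(x',h)\|\leq Cp_m(x-x')\,p_m(h).
\]
Hence $\omega$ descends to a map $\bar\omega$ on $\{x\in E_m:\|x\|<\varepsilon\}\times E_m$ with the same estimates.

For $u\in C([0,1],E_m)$ of supremum norm less than $\varepsilon$, put
\[
\Psi(u)(t)=\bar\omega\Bigl(\int_0^tu(s)\,ds,\ u(t)\Bigr).
\]
Write $\Psi=A+Q$, where $(Au)(t)=\bar\omega(0,u(t))$. Then $Q(0)=0$ and
\[
\|Q(u)-Q(u')\|\leq C(\|u\|+\|u'\|)\,\|u-u'\| .
\]
The linear map $A:C([0,1],E_m)\to C([0,1],\h)$ is surjective, because paths lift along the surjection $E_m\to\h$. By the open mapping theorem there is $\kappa>0$ such that every $y$ has a preimage under $A$ of norm at most $\kappa\|y\|$.

We apply the iteration of Graves \cite{Graves}. Choose $0<r<\varepsilon$ with $4C\kappa r\leq1$, and let $\|y\|\leq r/(2\kappa)$. Set $u_0=0$ and $u_{j+1}=u_j+h_j$, where
\[
Ah_j=y-\Psi(u_j),\qquad\|h_j\|\leq\kappa\|y-\Psi(u_j)\|.
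\]
Then $y-\Psi(u_{j+1})=Q(u_j)-Q(u_{j+1})$. By induction, $\|u_j\|\leq r$ and $\|y-\Psi(u_j)\|\leq2^{-j}\|y\|$. So the $u_j$ converge to a solution $u$ of $\Psi(u)=y$ with $\|u\|\leq r$.

Put $O_n=\{z\in\g:\|\pi z\|<r/(2\kappa)\}$. Given $\xi$, solve $\Psi(u)=\pi\circ\xi$ and lift $u$ to a continuous path $\tilde u$ in $E$. The path $x(t)=\int_0^t\tilde u(s)\,ds$ satisfies $p_m(x(t))<\varepsilon$, so it lies in $\Omega$. Then $\gamma=\phi^{-1}\circ x$ is the required path.

For general $\xi$ and large $k$, the curves $t\mapsto\frac1k\,\xi\bigl(\frac{j+t}{k}\bigr)$, for $0\leq j<k$, lie in $O_n$. We concatenate left translates of the corresponding paths.
\end{proof}

\begin{theorem}\label{thm:quojection}
Every real or complex analytic Lie group modelled on a quojection is regular.
\end{theorem}

\begin{proof}
We may pass to the identity component and use the notation above. First let $\xi:[0,1]\to O_1$ be continuous. Lemma \ref{lem:exist} gives piecewise $C^1$ paths $\gamma_n$ starting at $e$, with $\delta\gamma_n-\xi$ taking values in $\n_n$, and with $\gamma_1$ contained in $U$.

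For $m\geq n$, the difference $\delta\gamma_m-\delta\gamma_n$ takes values in $\n_n$. Lemma \ref{lem:unique} for $n=1$ shows that every $\gamma_m$ lies in $U$. The same lemma for general $n$ then gives
\[
f_n\circ\gamma_m=f_n\circ\gamma_n\qquad(m\geq n).
\]
So the paths $\phi\circ\gamma_m$ converge uniformly to a continuous path $x$ in $E$ with $\pi_n\circ x=f_n\circ\gamma_n$. In particular $x$ lies in $\Omega$. Put $\gamma=\phi^{-1}\circ x$.

For $m\geq n$, the definition of $\n_n$ gives
\[
f_n(\gamma_m(t))=\int_0^t(X_{\xi(s)}f_n)(\gamma_m(s))\,ds .
\]
As $m\to\infty$, the integrands converge uniformly, by continuity and compactness. Since $n$ is arbitrary, we obtain
\[
x(t)=\int_0^t(X_{\xi(s)}\phi)(\gamma(s))\,ds .
\]
Thus $\gamma$ is $C^1$, with $\gamma(0)=e$ and $\delta\gamma=\xi$.

For arbitrary continuous $\xi$ we subdivide and concatenate as in Lemma \ref{lem:exist}. The resulting path is $C^1$, because its logarithmic derivative $\xi$ is continuous. If $\xi$ is smooth, the equation $\dot\gamma=\gamma\cdot\xi$ shows that $\gamma$ is smooth. So $G$ is semiregular, and it is regular by Theorem \ref{thm:hanusch}.
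\end{proof}

On quojections, then, the Cartesian condition does come for free.

\begin{corollary}\label{cor:cartesian}
A simply connected commutative complex analytic Lie group modelled on a quojection has a unique logarithm, and this logarithm is Cartesian.
\end{corollary}

\begin{proof}
Both $G$ and $(\g,+)$ are regular and simply connected. By Theorem \ref{thm:lie2}, the identity of $\g$ integrates uniquely to mutually inverse smooth homomorphisms between them. Their derivatives are complex linear, so they are complex analytic.
\end{proof}

\section{Establishing the classification}\label{sec:classification}

It remains to match the two constructions with the structure of an arbitrary Fr\'echet space. Let $F$ be a Fr\'echet space over $\K$, with a fundamental sequence of seminorms $q_0\leq q_1\leq\cdots$. Say that $q_p$ \textbf{almost dominates} $q_r$ if $q_r\leq Cq_p$, for some $C$, on a closed subspace of finite codimension.

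The next lemma is a form of the classical dichotomy of Bessaga, Pe\l czy\'nski and Rolewicz \cite{BPR}. We include the short proof.

\begin{lemma}\label{lem:dichotomy}
The following are equivalent, and they pass to closed subspaces.
\begin{enumerate}[label=(\roman*)]
\item $F$ is isomorphic to $B$ or to $B\times\K^\N$ for a Banach space $B$.
\item Some $q_p$ almost dominates every $q_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition (ii) does not depend on the fundamental sequence. It clearly follows from (i) and passes to closed subspaces.

Assume (ii), and let $F_r$ be the Banach space obtained by completing $F/\ker q_r$. For $r\geq p$, the map $F_{r+1}\to F_r$ has dense range and is bounded below on a closed subspace of finite codimension. So it has closed range and finite-dimensional kernel. It is therefore a split surjection. Hence $F=\varprojlim F_r$ is the product of $F_p$ with countably many finite-dimensional spaces.
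\end{proof}

If these conditions fail, we can pass to a subsequence of the seminorms so that
\begin{equation}\label{eq:steep}
q_p\text{ does not almost dominate }q_{p+1},\quad\text{for every }p\geq0.
\end{equation}
Let $\Lambda$ be the disjoint union of the coordinate sets $\Lambda_d$. It does not depend on the functions $\Phi_d$.

\begin{lemma}\label{lem:biorth}
If \eqref{eq:steep} holds, there is a biorthogonal system $(e_{\nu,p,n},e^*_{\nu,p,n})$ in $F\times F'$, indexed by $\nu\in\Lambda$, $p\geq0$ and $n\geq1$, with
\[
q_p(e_{\nu,p,n})\leq1/n,\qquad|e^*_{\nu,p,n}|\leq q_{p+1}.
\]
\end{lemma}

\begin{proof}
We enumerate the indices and use Mazur's selection argument. Suppose finitely many pairs have been chosen, and let $Z$ be the span of their vectors. Let $(\nu,p,n)$ be the next index, and write $q=q_{p+1}$.

By compactness and the Hahn--Banach theorem there are finitely many functionals $\lambda_i$ with $|\lambda_i|\leq q$ and $q\leq2\max_i|\lambda_i|$ on $Z$. Let $H$ be the common kernel of the $\lambda_i$ and of the functionals already chosen. For $x\in H$ and $z\in Z$ we have $q(z)\leq2q(x+z)$, and hence $q(x)\leq3q(x+z)$.

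By \eqref{eq:steep} there is $x\in H$ with $q(x)>3n\,q_p(x)$. Rescale it so that $\inf_{z\in Z}q(x+z)=1$. Then $q(x)\leq3$, so $q_p(x)\leq1/n$. The Hahn--Banach theorem gives $x^*$ with $|x^*|\leq q$, $x^*|_Z=0$ and $x^*(x)=1$. We take $(x,x^*)$ as the next pair.
\end{proof}

\begin{proposition}\label{prop:embed}
If \eqref{eq:steep} holds, then for suitable functions $\Phi_d$ the space $E_\K$ of Definition \ref{def:spaces} is isomorphic to a closed subspace of $F$.
\end{proposition}

\begin{proof}
Take the system of Lemma \ref{lem:biorth} and put
\[
\Phi_d(t)=\theta_d\,t\,\Bigl(1+\max_{\nu\in\Lambda_d,\ p<d}q_d\bigl(e_{\nu,p,\lceil t\rceil}\bigr)\Bigr).
\]
For $\nu\in\Lambda_d$, let $a_p(\nu)$ be the reciprocal of the radius of $B^{(d)}_{d-p}$ in the coordinate $\nu$. Then $\|x\|_p=\sup_\nu a_p(\nu)|x_\nu|$ and $a_{p+1}(\nu)\geq\theta_da_p(\nu)$. Write $\tau_p(\nu)=a_p(\nu)/a_0(\nu)$. Lemma \ref{lem:polydisc}(c) says that
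\begin{equation}\label{eq:tau}
\tau_{p+1}(\nu)\geq\Phi_d(\tau_p(\nu))\qquad(0\leq p\leq d-2).
\end{equation}
Abbreviate $e_{\nu,p}=e_{\nu,p,\lceil\tau_p(\nu)\rceil}$, and likewise $e^*_{\nu,p}$. Define
\[
u_\nu=\sum_{p=0}^{d-1}a_p(\nu)\,e_{\nu,p}\qquad(\nu\in\Lambda_d).
\]

We estimate $q_r(u_\nu)$ for $r<d$, dropping $\nu$ from the weights. If $r\leq p<d$, then
\[
a_p\,q_r(e_{\nu,p})\leq a_p\,q_p(e_{\nu,p})\leq a_p/\tau_p=a_0\leq a_r .
\]
If $p<r$, then by the definition of $\Phi_d$ and by \eqref{eq:tau},
\[
a_p\,q_r(e_{\nu,p})\leq a_0\tau_p\,q_d(e_{\nu,p})\leq a_0\Phi_d(\tau_p)\leq a_{p+1}\leq a_r .
\]
Thus $q_r(u_\nu)\leq d\,a_r\leq d\,\theta_d^{-1}a_{r+1}$. For $x\in E_\K$ it follows that
\[
\sum_{d>r}\ \sum_{\nu\in\Lambda_d}|x_\nu|\,q_r(u_\nu)\leq\|x\|_{r+1}\sum_{d}d\,2^{-d}.
\]
Only finitely many $\nu$ belong to the sets $\Lambda_d$ with $d\leq r$. Hence $\iota(x)=\sum_\nu x_\nu u_\nu$ defines a continuous linear map $\iota:E_\K\to F$.

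By biorthogonality, $e^*_{\nu,p}(\iota x)=a_p(\nu)x_\nu$ for $\nu\in\Lambda_d$ and $p<d$. So $a_p(\nu)|x_\nu|\leq q_{p+1}(\iota x)$ whenever $d>p$. For the finitely many other $\nu$ we use $a_0(\nu)|x_\nu|\leq q_1(\iota x)$. Together these give $\|x\|_p\leq C_p\,q_{p+1}(\iota x)$ for some constant $C_p$. Thus $\iota$ is a topological embedding. Its image is closed because $E_\K$ is complete.
\end{proof}

\begin{theorem}\label{thm:main}
For a Fr\'echet space $F$ over $\K$, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $F$ is isomorphic to $B$ or to $B\times\K^\N$ for a Banach space $B$.
\item Every $\K$-analytic Lie group modelled on a closed subspace of $F$ is regular.
\item Every commutative $\K$-analytic Lie group modelled on a closed subspace of $F$ has an exponential function.
\item Any two simply connected $\K$-analytic Lie groups that are modelled on a closed subspace of $F$ and have isomorphic topological Lie algebras are isomorphic as smooth Lie groups.
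\end{enumerate}
If these conditions fail, then $F$ has a closed nuclear subspace $E$ carrying a commutative analytic group law $E\times E\to E$ that has no exponential function.
\end{theorem}

\begin{proof}
Assume (a). By Lemma \ref{lem:dichotomy}, every closed subspace of $F$ has the same form, and so is a quojection. Theorem \ref{thm:quojection} gives (b). Clearly (b) implies (c), and (b) implies (d) by Theorem \ref{thm:lie2}.

If (a) fails, Lemma \ref{lem:dichotomy} allows us to arrange \eqref{eq:steep}. Proposition \ref{prop:embed} then embeds a space $E_\K$ as a closed subspace of $F$. Theorem \ref{thm:example} gives the final assertion and shows that (c) fails. Corollary \ref{cor:noniso} shows that (d) fails.
\end{proof}

\begin{corollary}
Every non-normable Fr\'echet space with a continuous norm has a closed subspace that is the model space of a commutative analytic Lie group without exponential function. This applies to $C^\infty(S^1)$, to the Schwartz space, and to the space of entire functions.
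\end{corollary}

\begin{proof}
The space $B\times\K^\N$ has no continuous norm.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

\subsection{Relation to the examples of Han and Saluta}

The non-regular analytic group of \cite{HS} is modelled on the Silva space $\C^{(\N)}$, and its exponential function is a homeomorphism. Its obstruction lives in the unit group of a continuous inverse algebra. Our groups are of a different kind. They are commutative, so the Lie bracket plays no role, and already a constant curve in the Lie algebra cannot be integrated. They exist on nuclear Fr\'echet spaces as well as on nuclear Silva spaces.

\subsection{Relation to differential objects}

The equivalence proved in \cite{Schwarz} is not used as a lemma above. What we take from it is the splitting of linear structure into an action of matrices and a Cartesian distributor. Theorem \ref{thm:example} shows that the second ingredient is independent of the first, even for contractible complex analytic groups with an injective logarithm. Corollary \ref{cor:cartesian} shows that it is redundant for simply connected complex groups on quojections.

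\subsection{Relation to earlier positive results}

Michor and Teichmann \cite{MT} describe commutative Lie groups under the assumption that they are regular. Hofmann and Neeb \cite{HN} study which pro-Lie groups are Lie groups. Theorem \ref{thm:quojection} assumes neither an exponential function nor a presentation of the group as a projective limit. Its only hypotheses are analyticity and a linear condition on the model space.

\subsection{Future work on individual model spaces}

Theorem \ref{thm:main} classifies Fr\'echet spaces together with their closed subspaces. It does not say whether $C^\infty(S^1)$, or the space of entire functions, is itself the model space of a commutative analytic Lie group without exponential function. Our weights are chosen by compactness and may grow very quickly. To realize them in a prescribed space, one would need a quantitative form of Proposition \ref{prop:graph}.

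\appendix
\section{Cancellation of signed points}\label{app}

We use H\"ormander's inequality \cite[Lemma 2]{Hormander}. If $P$ is a real polynomial on $\R^N$ with non-empty zero set $Z$, then there are constants $C,\beta,\beta'>0$ such that
\[
\dist(x,Z)^{\beta}\leq C(1+\|x\|)^{\beta'}|P(x)|\qquad(x\in\R^N).
\]

\begin{proof}[Proof of Lemma \ref{lem:cancel}]
We argue by induction on $m$, the case $m=0$ being trivial. We suppress $n$ from the notation and pass to subsequences freely.

After renumbering, and changing all signs if necessary, we may assume that $\epsilon_1=1$ and $\|a_1\|\geq\|a_i\|$ for all $i$. Put $R=\max(1,\|a_1\|)$. We may also assume that $|\zeta(a_1)|=R$ for a fixed polynomial $\zeta$, which is either the constant $1$ or a coordinate function.

\emph{Case 1: $f(a_1)\to0$ for every $f\in I$.} Applying this to $\zeta^Mf$ gives $R^Mf(a_1)\to0$ for all $M\in\N$ and $f\in I$. Let $f_1,\dots,f_l$ generate $I$. H\"ormander's inequality for $P=\sum_j|f_j|^2$ on $\C^N=\R^{2N}$ shows that $\dist(a_1,X)\to0$. Choose $x_1\in X$ with $a_1-x_1\to0$. The hypothesis of the lemma holds for $a_2,\dots,a_m$, so we conclude by induction.

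\emph{Case 2: along a subsequence, $|f(a_1)|\geq c$ for some $f\in I$ and $c>0$.} Let $D=\{i:\epsilon_i=-1\}$ and $s=|D|$. For each $i\in D$ we may assume that a fixed coordinate function $\lambda_i$ satisfies $|\lambda_i(a_1-a_i)|=\|a_1-a_i\|$. Fix $M\in\N$ and consider the polynomials
\[
u_n(z)=\zeta(z)^Mf(z)\prod_{i\in D}\frac{\lambda_i(z-a_i)}{R}.
\]
The product over $D$ has degree $s$, and its coefficients are bounded independently of $n$. So for each $j\geq1$, the power $u_n^j$ is a linear combination, with bounded coefficients, of a fixed finite set of elements of $I$. The hypothesis therefore gives $\sum_i\epsilon_iu_n(a_i)^j\to0$. The terms with $i\in D$ vanish, so
\[
\sum_{i\notin D}u_n(a_i)^j\longrightarrow0\qquad(j\geq1).
\]
By Newton's identities, the elementary symmetric functions of the numbers $u_n(a_i)$, for $i\notin D$, tend to $0$. Hence each of these numbers tends to $0$. Taking $i=1$, we obtain
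\[
R^{M-s}\prod_{i\in D}\|a_1-a_i\|\longrightarrow0\qquad\text{for every }M\in\N .
\]

Since $R\geq1$, the set $D$ is not empty. We may assume that the smallest factor $\|a_1-a_i\|$ is always the one with $i=2\in D$. Then $R^M\|a_1-a_2\|\to0$ for every $M$. On the ball of radius $R$, a fixed polynomial $h$ has Lipschitz constant $O(R^{\deg h})$. So $h(a_1)-h(a_2)\to0$ for every polynomial $h$.

In particular $\epsilon_1a_1+\epsilon_2a_2\to0$, and the hypothesis of the lemma holds for $a_3,\dots,a_m$. We conclude by induction.
\end{proof}

\end{document}
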